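\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hor}{\mathit{Hor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}

\title{Center transversals in subspaces without centerpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mass assignment places a mass distribution on each $k$-dimensional linear subspace of $\R^d$, in a continuous way.
Schnider proved that for any $n+d-k$ mass assignments there is a subspace on which they share an $(n-1)$-dimensional center transversal.
We give a short, self-contained proof of this theorem, in the stronger form due to Axelrod-Freed and Sober\'on, where $n-1$ directions of the subspace are prescribed.

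The earlier proofs project the masses, find centerpoints of the projections, and then force these points to coincide.
We replace these steps by one formula: an average of the halfspaces through a flat that carry too little mass.
By Carath\'eodory's theorem, this average vanishes only at center transversals, and a count modulo $2$ shows that the averages for the different masses have a common zero.
No characteristic classes or equivariant maps are needed, and neither is the centerpoint theorem.
\end{abstract}

\section{Introduction}

The Ham-Sandwich theorem and Rado's centerpoint theorem \cite{rado} are the two extreme cases of one statement about flats that lie deep inside several masses.
By a \emph{mass distribution} on a $k$-dimensional Euclidean space $h$ we mean a finite nonzero Borel measure that vanishes on every hyperplane of $h$.
For $1\le n\le k$, an \emph{$(n-1,k)$-center transversal} of a mass distribution $\mu$ is an $(n-1)$-dimensional flat $g\subset h$ such that
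\[ \mu(H)\ge \frac{\mu(h)}{k-n+2} \qquad\text{for every closed halfspace $H$ of $h$ with $g\subset H$.} \]
The center transversal theorem of Dol'nikov \cite{dolnikov} and of \v{Z}ivaljevi\'c and Vre\'cica \cite{zv} provides one such flat for any $n$ mass distributions on $h$.
It is a centerpoint if $n=1$, and a Ham-Sandwich cut if $n=k$.

Schnider \cite{schnider} discovered that more masses can be handled if $h$ is allowed to move in the Grassmann manifold $G_k(\R^d)$ of $k$-dimensional linear subspaces of $\R^d$.
A \emph{mass assignment} $\mu$ on a subset of $G_k(\R^d)$ gives each member $h$ of that subset a mass distribution $\mu^h$ on $h$, depending continuously on $h$.
As in \cite{afs}, continuity refers to the weak topology: $h\mapsto\int\varphi\,d\mu^h$ is continuous for every bounded continuous $\varphi:\R^d\to\R$.
Following \cite{schnider}, we call $h$ \emph{$m$-horizontal} if it contains the standard basis vectors $e_1,\ldots,e_m$, and write $\Hor_k^m(\R^d)$ for the set of these subspaces.
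We will give a new proof of the following result.

\begin{restatable}[Schnider \cite{schnider}; Axelrod-Freed and Sober\'on \cite{afs}]{theorem}{maintheorem}
\label{Thm:main}
Let $1\le n\le k\le d$.
For any $n+d-k$ mass assignments $\mu_1,\ldots,\mu_{n+d-k}$ on $\Hor_k^{n-1}(\R^d)$, there are a subspace $h\in\Hor_k^{n-1}(\R^d)$ and a flat $g\subset h$ that is an $(n-1,k)$-center transversal of every $\mu_i^h$.
\end{restatable}

A mass assignment on $G_k(\R^d)$ restricts to one on $\Hor_k^{n-1}(\R^d)$, so this contains the main theorem of \cite{schnider}, which puts no condition on $h$.
That $h$ can be taken horizontal was shown in \cite[Theorem 1.5]{afs}.
The case $k=d$ is the center transversal theorem itself.

Schnider's proof computes a Stiefel-Whitney class in the cohomology of the complete flag manifold, and applies it to the multivalued sections formed by the centerpoint regions of projected masses.
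The simplest proof we know of is that of Axelrod-Freed and Sober\'on \cite{afs}.
It rests on a Borsuk-Ulam theorem for Stiefel manifolds by Chan, Chen, Frick and Hull \cite{ccfh}, for which Manta and Sober\'on \cite{manta} gave a homotopy proof.
It also needs Rado's theorem, a continuous choice of a centerpoint for each projected mass, and an equivariant test map in which auxiliary masses keep $h$ horizontal.
The continuous choice is delicate.
If we spread mass $\frac12+t$ evenly over $[0,1]$ and mass $\frac12-t$ over $[2,3]$, the centerpoint jumps from one interval to the other as $t$ changes sign.
For general masses one therefore needs multivalued sections or an approximation argument.

Our proof never looks for a centerpoint.
We describe a candidate flat by the vector space $V$ of affine functions on $h$ that vanish on it.
Each mass determines a vector in $V$, given by the explicit formula \eqref{Eq:average}, which depends continuously on $(h,V)$ and can vanish only if the flat is a center transversal.
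The pairs $(h,V)$ form a closed manifold whose dimension equals the number of resulting equations.
On this manifold there is a model system with exactly one solution, and in the obvious chart the model system is the identity map.
A parity argument then finishes the proof.
The parity argument is given in Section~\ref{Sec:sections} and the formula in Section~\ref{Sec:transversals}.
In Section~\ref{Sec:cuts} we read off the results of \cite{schnider} on Ham-Sandwich cuts in subspaces.
We do not discuss the part of that paper that concerns bisections with several cuts.

Several of the ingredients have a history.
Common zeros of sections were already the tool in \cite{dolnikov,zv}, and Lemma~\ref{Lem:sections} is a variant of the lemma used there.
Comparing with a model map that has a single solution is the method of B\'ar\'any's proof of the Borsuk-Ulam theorem (see \cite[Section 2.2]{matousek}), as developed in \cite{musin,manta}.
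Homogeneous coordinates come from the usual proof of the Ham-Sandwich theorem, and Karasev and Matschke \cite{km} use them for transversals, with a similar space of pairs of subspaces.
The covering argument in Lemma~\ref{Lem:average} is the dual form of the usual deduction of Rado's theorem from Helly's theorem.
Magazinov and P\'or \cite{mp} use averages over tuples of halfspaces of small mass, for the different purpose of improving the depth.
For $k=d$, another route to the theorem, through transversals of convex sets and the theorem of \cite{ccfh}, is due to McGinnis and Sadovek \cite{ms}.
What we add is the use of \eqref{Eq:average} as the entire test map, on a space where the count is immediate.

From topology we use only two textbook facts, both in Chapter 2 of Guillemin and Pollack \cite{gp}.
First, a compact $1$-manifold has an even number of boundary points.
The second is the transversality theorem.
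Let $F_A:Q\to E$ be a smooth family of maps, where the parameter $A$ ranges over a Euclidean space and only $Q$ has boundary.
Suppose that $(q,A)\mapsto F_A(q)$ and its restriction to $q\in\partial Q$ are transverse to a boundaryless submanifold $Z\subset E$.
Then, for almost every $A$, the set $F_A^{-1}(Z)$ is a submanifold of the same codimension as $Z$, with boundary $F_A^{-1}(Z)\cap\partial Q$.

\section{Sections over horizontal subspaces}
\label{Sec:sections}

Throughout, we put
\[ l:=k-n+1 \qquad\text{and}\qquad N:=n+d-k, \qquad\text{so that}\qquad l+N=d+1. \]
Add a unit vector $e_0$ orthogonal to $\R^d$ to obtain $\R^{d+1}$, and write $\hat h:=\R e_0\oplus h$ for a subspace $h\subset\R^d$.
Our configuration space is
\[ M:=\{(h,V)\mid h\in\Hor_k^{n-1}(\R^d),\ V\in G_l(\hat h)\}. \]
This is a smooth fiber bundle with base $\Hor_k^{n-1}(\R^d)\cong G_l(\R^{d-n+1})$ and fiber $G_l(\R^{k+1})$.
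Hence $M$ is a compact manifold without boundary, of dimension $l(d-k)+ln=lN$.
By a \emph{section} on $M$ we mean a continuous map $s:M\to\R^{d+1}$ with $s(h,V)\in V$ for all $(h,V)$.

\begin{lemma}
\label{Lem:sections}
Any $N$ sections $s_1,\ldots,s_N$ on $M$ have a common zero.
\end{lemma}

\begin{proof}
Split $\R^{d+1}$ into $X:=\spn(e_0,\ldots,e_{N-1})$ and $Y:=\spn(e_N,\ldots,e_d)$, and note that $\dim Y=l$.
Let $\xi$ be the vector bundle over $M$ with fiber $\Hom(V,X)$ over $(h,V)$.
Its rank is $lN=\dim M$.
The linear maps $v\mapsto\sum_{i=1}^N\langle s_i(h,V),v\rangle\, e_{i-1}$ form a section $s$ of $\xi$, whose zeros are the common zeros of the $s_i$.

We compare $s$ with the section $\sigma$ of $\xi$ for which $\sigma(h,V):V\to X$ is the orthogonal projection.
It vanishes only where $V=Y$, so all its zeros lie in the open set $U\subset M$ where $V\cap X=0$.
The spaces $\hat h$ are exactly the $(k+1)$-dimensional subspaces containing $X_0:=\spn(e_0,\ldots,e_{n-1})$, and $X_0\subset X$ because $n\le N$.
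As $n+l=k+1$, the points of $U$ are therefore given by
\[ V=\{y+Ty\mid y\in Y\},\qquad \hat h=X_0\oplus V, \]
where $T$ ranges over $\Hom(Y,X)$.
Take $T$ as a chart on $U$, and trivialize $\xi$ over $U$ by identifying $y\in Y$ with $y+Ty\in V$.
Since $y+Ty$ projects to $Ty$, the section $\sigma$ becomes the identity map $T\mapsto T$.
Thus $\sigma$ has exactly one zero, and it is transverse to the zero section.

Suppose that $s$ has no zero.
As $M$ is compact, we may replace $s$ by a smooth approximation that has no zero either.
For $A\in\Hom(\R^{d+1},X)$, define a map from $M\times[0,1]$ to the total space of $\xi$ by
\[ F_A(h,V,t):=(1-t)\,\sigma(h,V)+t\,\bigl(s(h,V)+A|_V\bigr). \]
This family, and its restriction to $t\in\{0,1\}$, are transverse to the zero section: for $t>0$, varying $A$ moves the value in every direction of the fiber, and for $t=0$ we have just checked it.
So for almost every $A$, the zeros of $F_A$ form a compact $1$-manifold whose boundary consists of the zeros with $t\in\{0,1\}$.
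Choose such an $A$ so small that there is no zero with $t=1$.
Then the zero of $\sigma$ is the only boundary point, which is impossible.
\end{proof}

\section{Center transversals in horizontal subspaces}
\label{Sec:transversals}

We now read a vector $a=(a_0,\ldots,a_d)\in\R^{d+1}$ as the affine function $a(x)=a_0+a_1x_1+\cdots+a_dx_d$ on $\R^d$.
Restriction to $h$ then identifies $\hat h$ with the space of all affine functions on $h$.
The candidate flat of a pair $(h,V)\in M$ is
\[ g(h,V):=\{x\in h\mid a(x)=0\text{ for all }a\in V\}. \]

Let $\mu$ be a mass assignment on $\Hor_k^{n-1}(\R^d)$.
The total mass is positive and continuous in $h$, so after dividing by it we may assume that $\mu^h(h)=1$.
For a unit vector $a\in\hat h$, we measure how much mass is missing from $\{a\ge0\}$, and we average over the unit sphere $S(V)$ of $V$ with its uniform probability measure:
\begin{equation}
\label{Eq:average}
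w(h,a):=\max\Bigl\{0,\ \frac{1}{l+1}-\mu^h(a\ge0)\Bigr\},
\qquad
s_\mu(h,V):=\int_{S(V)} w(h,a)\,a\;da\ \in V.
\end{equation}

\begin{lemma}
\label{Lem:average}
The map $s_\mu$ is a section on $M$.
If $s_\mu(h,V)=0$, then $g(h,V)$ is an $(n-1,k)$-center transversal of $\mu^h$.
\end{lemma}

\begin{proof}
We start with continuity.
Let $(h_j,a_j)\to(h,a)$, and let $O\subset\R^d$ be a bounded open set whose closure lies in $\{a>0\}$.
Then $a_j>0$ on $O$ for large $j$, so weak convergence gives $\liminf\mu^{h_j}(a_j>0)\ge\mu^h(O)$.
Such sets $O$ exhaust $\{a>0\}$, so $\mu^h(a>0)$ is lower semicontinuous in $(h,a)$.
The set $h\cap\{a=0\}$ is empty or a hyperplane of $h$, and hence
\[ \mu^h(a\ge0)=\mu^h(a>0)=1-\mu^h(-a>0). \]
The last expression is upper semicontinuous, so $w$ is continuous.
Using a local continuous choice of orthonormal bases of $V$, we can write $s_\mu$ as the integral of a continuous function over a fixed sphere.
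Thus $s_\mu$ is continuous.

Now fix $(h,V)$, and let $L:=\{a\in S(V)\mid w(h,a)>0\}$.
We claim that $0\notin\conv L$.
Otherwise, by Carath\'eodory's theorem in the $l$-dimensional space $V$, some convex combination of $l+1$ functions $b_0,\ldots,b_l\in L$ is zero.
At every point of $h$, one of these functions is then nonnegative.
So the $l+1$ sets $\{b_j\ge0\}$ cover $h$, although each has mass less than $\frac1{l+1}$.
This proves the claim.

If $L$ is not empty, it follows that there is a nonzero $u\in V$ with $\langle u,a\rangle\ge0$ for all $a\in L$.
As $L$ is open in $S(V)$, it has positive measure, and the inequality is strict almost everywhere on $L$.
Hence $\langle u,s_\mu(h,V)\rangle>0$.
In other words, $s_\mu(h,V)=0$ forces $L$ to be empty, that is,
\begin{equation}
\label{Eq:deep}
\mu^h(a\ge0)\ge\frac1{l+1}=\frac1{k-n+2}\qquad\text{for all nonzero }a\in V.
\end{equation}

The constant function $-1$ violates \eqref{Eq:deep}, so $V$ contains no nonzero constant.
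The linear parts of a basis of $V$ are therefore independent.
Thus $g:=g(h,V)$ is a flat of dimension $k-l=n-1$, and $V$ consists of all affine functions on $h$ that vanish on $g$.
If a closed halfspace $\{b\ge0\}$ of $h$ contains $g$, then $b$ is bounded below on $g$, and so equals a constant $c\ge0$ there.
Now \eqref{Eq:deep} applies to $b-c$, and $\{b\ge0\}\supset\{b-c\ge0\}$ has the required mass.
\end{proof}

The two lemmas combine to give the theorem.

\maintheorem*

\begin{proof}
By Lemma~\ref{Lem:sections}, the $N$ sections $s_{\mu_1},\ldots,s_{\mu_N}$ have a common zero $(h,V)\in M$.
By Lemma~\ref{Lem:average}, the flat $g(h,V)$ is an $(n-1,k)$-center transversal of every $\mu_i^h$.
\end{proof}

\section{Application: Ham-Sandwich cuts in subspaces}
\label{Sec:cuts}

For $n=k$ we have $N=d$, and a center transversal is a hyperplane of $h$ with half of the mass on each side.
Theorem~\ref{Thm:main} then takes the following form.

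\begin{corollary}
Let $1\le k\le d$.
For any $d$ mass assignments on $\Hor_k^{k-1}(\R^d)$, there is a subspace $h\in\Hor_k^{k-1}(\R^d)$ in which one hyperplane bisects all $d$ masses.
\end{corollary}

For $k\ge2$, Schnider \cite{schnider} proved this for $d-k+2$ masses by a separate degree argument, and conjectured it for $d$ masses.
The conjecture was first confirmed in \cite{afs}.

In this case $l=1$ and $S(V)=\{a,-a\}$, so \eqref{Eq:average} reduces to
\[ s_\mu(h,V)=\tfrac12\bigl(\tfrac12-\mu^h(a\ge0)\bigr)\,a. \]
The coefficient of $a$ is, up to a constant factor, the odd function in the textbook proof of the Ham-Sandwich theorem.
Formula \eqref{Eq:average} can thus be seen as the extension of that function to flats of any codimension.

\end{document}
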